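\documentclass[12pt, reqno, a4paper]{amsart}

\usepackage{amssymb, amsmath, amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\Cov}{\mathrm{Cov}}
\newcommand{\meas}{\operatorname{meas}}
\newcommand{\bs}{\boldsymbol}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\begin{document}

\title[The Gaussian law for primes in multiple short intervals]{A short proof of the Gaussian law for primes in multiple short intervals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Under the Riemann hypothesis (RH) and the linear independence conjecture (LI), Leung proved a quantitative central limit theorem for the weighted counts of primes in several disjoint short intervals. We give a short, self-contained proof with a smaller error term. It rests on one inequality for the characteristic function, valid at every frequency. We also deduce his bound on the total variation distance, for a larger number of intervals.
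\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Ever since Gauss tabulated primes in blocks of a thousand, it has been known that their number varies erratically from one block to the next. What we know about the statistics of this variation is largely conditional. Goldston and Montgomery \cite{GM87} obtained the variance of $\psi(x+H)-\psi(x)$ from the \textit{Riemann hypothesis} (RH) and a strong form of the pair correlation conjecture. In 2004, Montgomery and Soundararajan \cite{MS04} deduced a Gaussian law, in a suitable range of $H$, from a uniform version of the prime $k$-tuple conjecture.

In 2024, Leung \cite{Leu24} considered $r$ disjoint intervals of length $\delta x$ near $x$. He assumed RH and the \textit{linear independence conjecture} (LI), which asserts that the positive ordinates of the zeros of $\zeta(s)$, listed with multiplicity, are linearly independent over $\mathbb{Q}$. His main result \cite[Theorem 3.1]{Leu24} says that the $r$ prime counts are nearly jointly Gaussian in logarithmic scale, uniformly for $r$ up to a small multiple of $\log\frac1\delta$.

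As in the work of Rubinstein and Sarnak \cite{RS94}, the characteristic function of the limiting distribution is an infinite product of Bessel functions. Adapting arguments of Lamzouri \cite{Lam12, Lam13}, Leung divides the frequencies into three ranges. He handles two of them by counting the zeros in a ``large spectrum'', and the third by a Taylor expansion and the completion of a truncated Gaussian integral. For prime number races, Gaussian approximations have also been obtained by the methods of Stein \cite{HL18} and Lindeberg \cite{FHL19}; see \cite{BH25} for number fields. The general local limit theorem of Bobkov and G\"otze \cite{BG24} requires summands with bounded densities, so it does not apply here.

In this paper, we prove Leung's theorem without dividing the frequencies. The Bessel factor $J_0(\sqrt y)$ and its Gaussian counterpart $e^{-y/4}$ differ by $O(y^2)$, and both are at most $(1+y)^{-1/4}$ in absolute value for all $y\geq0$. This common majorant agrees with the Gaussian to first order at the origin, and it also decays at infinity. Exchanging the factors one at a time therefore gives a bound, namely \eqref{eq:key}, that can be integrated over the whole of $\mathbb{R}^r$. This replaces \cite[Lemmas 7.3--7.7]{Leu24}.

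Two further simplifications follow. The covariances are needed only up to $O(\delta)$, and to this accuracy they come from Plancherel's theorem. Moreover, the total variation bound \cite[Theorem 3.2]{Leu24} becomes a consequence of the nonnegativity of a density, so that the matrix expansions and large deviation estimates of \cite[Section 8]{Leu24} are not required. We use no result from \cite{Leu24}. Besides RH and LI, our only arithmetic inputs are the explicit formula and the Riemann--von Mangoldt formula.

The individual tools are not new. Exchanging factors is the textbook route to the central limit theorem. The majorant for $J_0$ is a limiting case of Martin's inequality for Legendre polynomials \cite{Mar63}. Products of the factors $(1+y)^{-1/4}$ are estimated by concavity in the work of Bobkov, Naumov and Ulyanov \cite{BNU20} on weighted chi-square sums. Our contribution is to combine them.

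\section*{Notation and convention}

\begin{itemize}
\item $\delta>0$ is smaller than a suitable absolute constant, and $L:=\log\frac1\delta$;
\item implied constants are absolute, except in Section \ref{sec:model};
\item $\psi(x):=\sum_{p^k\leq x}\log p$;
\item $\rho=\frac12+i\gamma$ runs over the nontrivial zeros of $\zeta(s)$, and $N(\tau):=\#\{0<\gamma\leq\tau\}$;
\item $\langle\bs a,\bs\xi\rangle:=\sum_j a_j\xi_j$ and $\|\bs a\|^2:=\sum_j|a_j|^2$ for $\bs a\in\mathbb{C}^r$ and $\bs\xi\in\mathbb{R}^r$;
\item $\meas$ is Lebesgue measure;
\item $\mathcal N(\bs0,\mathcal C)$ is a centered Gaussian vector with covariance matrix $\mathcal C$;
\item $J_0(x):=\frac1{2\pi}\int_0^{2\pi}e^{ix\cos\theta}\,d\theta=\frac1{2\pi}\int_0^{2\pi}\cos(x\cos\theta)\,d\theta$.
\end{itemize}

\section{Preliminaries}

We work in the setting of \cite{Leu24}. Throughout, $r\geq1$ is an integer and $\bs t\in\mathbb{R}^r$ satisfies
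\begin{align}\label{eq:standing}
|t_j-t_k|\geq1\quad(j\neq k),\qquad T:=1+\max_j|t_j|\leq\frac1{\delta L}.
\end{align}
Put $\alpha_j:=1+(t_j-\frac12)\delta$ and $\beta_j:=1+(t_j+\frac12)\delta$. The intervals $[\alpha_j,\beta_j]$ have length $\delta$ and disjoint interiors, and they lie in $[1-T\delta,1+T\delta]\subseteq[\frac12,\frac32]$. Define
\begin{align*}
E_j(x):=\frac{\psi(\beta_jx)-\psi(\alpha_jx)-\delta x}{\sqrt x},
\qquad
w_j(s):=\frac{\beta_j^s-\alpha_j^s}{s},
\end{align*}
and let $\bs E(x)$ and $\bs w(s)$ be the vectors with these coordinates.

\begin{definition}
A probability measure $\mu$ on $\mathbb{R}^r$ is the \textit{logarithmic limiting distribution} of a function $\bs F:[2,\infty)\to\mathbb{R}^r$ if
\begin{align*}
\lim_{X\to\infty}\frac1{\log X}\int_2^X f(\bs F(x))\,\frac{dx}x=\int_{\mathbb{R}^r}f\,d\mu
\end{align*}
whenever $f$ is bounded and continuous. We then write $\mathbb{P}_x^{\log}(\bs F(x)\in B):=\mu(B)$ for Borel sets $B$.
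\end{definition}

Two propositions prepare the way. The first is the usual random model; compare \cite[Proposition 2.1]{Leu24}.

\begin{proposition}\label{prop:model}
Assume RH and LI. Let $(U_\gamma)_{\gamma>0}$ be independent and uniformly distributed on the unit circle. Then the logarithmic limiting distribution of $\bs E(x)$ exists, and it is the law of the $L^2$-convergent series
\begin{align*}
\bs X:=2\Re\sum_{\gamma>0}\bs w(\rho)U_\gamma.
\end{align*}
The vector $\bs X$ has mean zero and covariances $\Cov_{jk}:=\sum_{\gamma}w_j(\rho)\overline{w_k(\rho)}$.
\end{proposition}

\begin{proposition}\label{prop:cov}
Assume RH. Then $V_j:=\Cov_{jj}=\delta L+O(\delta)$, and $\Cov_{jk}\ll\delta$ for $j\neq k$.
\end{proposition}

\begin{remark}
In \cite[Proposition 2.2]{Leu24}, the terms of order $\delta$ are evaluated. Their values matter for the applications to prime number races given there, but they enter neither the statements nor the proofs below.
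\end{remark}

\section{Main results}

Let
\begin{align*}
\widetilde{\bs E}(x):=\left(\frac{E_1(x)}{\sqrt{V_1}},\ldots,\frac{E_r(x)}{\sqrt{V_r}}\right),
\qquad
\mathcal C=(c_{jk})_{r\times r},\quad c_{jk}:=\frac{\Cov_{jk}}{\sqrt{V_jV_k}}.
\end{align*}

\begin{theorem}\label{thm:clt}
Assume RH and LI. There is an absolute constant $c\in(0,1)$ with the following property. If $0<\delta\leq c$, $1\leq r\leq cL$, and $\bs t$ satisfies \eqref{eq:standing}, then $\mathcal C$ is positive definite, and for every Borel set $B\subseteq\mathbb{R}^r$,
\begin{align*}
\mathbb{P}_x^{\log}(\widetilde{\bs E}(x)\in B)
={}&\frac1{(2\pi)^{r/2}(\det\mathcal C)^{1/2}}\int_B\exp\left(-\frac12\langle\mathcal C^{-1}\bs x,\bs x\rangle\right)d\bs x\\
&+O\left(\frac{r^2}{(2\pi)^{r/2}}\cdot\frac\delta L\cdot\meas(B)\right).
\end{align*}
\end{theorem}

This contains \cite[Theorem 3.1]{Leu24}, which has the same range of $r$, the narrower range $T\leq\delta^{-1/10}$, and the error term
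\begin{align*}
O\left(r^4T^3\left(\frac1{\sqrt{2\pi}}+O\left(\frac{\log2r}L\right)\right)^r\frac\delta L\cdot\meas(B)\right).
\end{align*}
For sets of large or infinite measure, we have the following uniform estimate.

\begin{theorem}\label{thm:tv}
Under the hypotheses of Theorem \ref{thm:clt},
\begin{align*}
\sup_{B\ \mathrm{Borel}}\left|\mathbb{P}_x^{\log}(\widetilde{\bs E}(x)\in B)-\mathbb{P}(\mathcal N(\bs0,\mathcal C)\in B)\right|
\ll\frac{r^2\delta}L\left(\frac{6L}r\right)^{r/2}.
\end{align*}
\end{theorem}

Since $6/r<10/\pi$ for $r\geq2$, we have $(6L/r)^{r/2}\ll(2\pi)^{-r/2}(20L)^{r/2}$ for all $r\geq1$. The two theorems together therefore imply \cite[Theorem 3.2]{Leu24}, and extend its range from $r\leq L/\log L$ to $r\leq cL$.

\begin{remark}
By Theorem \ref{thm:clt}, the limiting distribution is absolutely continuous. Hence $\mathbb{P}_x^{\log}(\widetilde{\bs E}(x)\in B)$ equals the logarithmic density of $\{x:\widetilde{\bs E}(x)\in B\}$ whenever $\meas(\partial B)=0$. This interpretation needs some condition on $B$: for $r\geq2$, the values of $\widetilde{\bs E}$ lie on countably many smooth curves, which form a null set.
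\end{remark}

\section{Useful lemmas}

We quote two classical formulae from \cite[Chapters 15 and 17]{Dav80}. For $\tau>0$ and $x,Z\geq2$,
\begin{align}
N(\tau)&=\frac\tau{2\pi}\log\frac\tau{2\pi e}+O(\log(\tau+2)),\label{eq:rvm}\\
\psi(x)&=x-\sum_{|\gamma|\leq Z}\frac{x^\rho}\rho+O\left(\frac{x\log^2(xZ)}Z+\log x\right).\label{eq:explicit}
\end{align}
In particular, $N(\tau+1)-N(\tau)\ll\log(\tau+2)$.

\begin{lemma}\label{lem:w}
For real $\tau$, let $W_j(\tau):=w_j(\frac12+i\tau)$ and $m(\tau):=\min\{\delta,|\tau|^{-1}\}$. Then
\begin{align*}
W_j(\tau)\ll m(\tau),\qquad W_j'(\tau)\ll T\delta\,m(\tau).
\end{align*}
\end{lemma}

\begin{proof}
We have
\begin{align}\label{eq:fourier}
W_j(\tau)=\int_{\log\alpha_j}^{\log\beta_j}e^{u/2}e^{i\tau u}\,du,
\end{align}
and $W_j'(\tau)$ is the same integral with $iue^{u/2}$ in place of $e^{u/2}$. The interval of integration has length at most $2\delta$, and on it $|u|\leq2T\delta\leq1$. The supremum and the total variation on this interval are thus $O(1)$ for $e^{u/2}$ and $O(T\delta)$ for $ue^{u/2}$. Now estimate each integral trivially, or integrate by parts once.
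\end{proof}

\begin{lemma}\label{lem:bessel}
For all $y\geq0$,
\begin{align*}
|J_0(\sqrt y)-e^{-y/4}|\leq\frac{y^2}{32},
\qquad
\max\{|J_0(\sqrt y)|,\,e^{-y/4}\}\leq(1+y)^{-1/4}.
\end{align*}
\end{lemma}

\begin{proof}
Taylor's theorem, applied to the cosine in the definition of $J_0$ and to the exponential, gives
\begin{align*}
0\leq J_0(\sqrt y)-1+\frac y4\leq\frac{y^2}{64},
\qquad
0\leq e^{-y/4}-1+\frac y4\leq\frac{y^2}{32}.
\end{align*}
The first assertion follows. The bound for $e^{-y/4}$ is the inequality $e^y\geq1+y$. On $[0,1]$, the second derivative of $(1+y)^{-1/4}$ is at least $\frac5{16}2^{-9/4}>\frac1{32}$, so there
\begin{align*}
0\leq J_0(\sqrt y)\leq1-\frac y4+\frac{y^2}{64}\leq(1+y)^{-1/4}.
\end{align*}
For $y\geq1$, we use the classical bound $|J_0(x)|\leq\sqrt{2/(\pi x)}$, valid for $x>0$ (see \cite[Theorem 7.31.2]{Sze75}). It gives $J_0(\sqrt y)^4\leq4/(\pi^2y)\leq1/(2y)\leq1/(1+y)$.
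\end{proof}

\section{Proof of Proposition \ref{prop:model}}\label{sec:model}

The argument is that of Rubinstein and Sarnak \cite{RS94} (see also \cite{ANS14}), phrased in terms of characteristic functions. The terms of $\bs X$ are independent and centered, and $\sum_\gamma\|\bs w(\rho)\|^2<\infty$, so the series converges in $L^2$. Its covariances follow from the identity $\mathbb{E}(\Re(aU_\gamma)\Re(bU_\gamma))=\frac12\Re(a\bar b)$ and the symmetry $w_j(\bar\rho)=\overline{w_j(\rho)}$.

Fix $\bs\xi\in\mathbb{R}^r$, and let implied constants depend on $r$ and $\bs\xi$. Put $z_\gamma:=2\langle\bs w(\rho),\bs\xi\rangle\ll1/\gamma$. Let $2\leq M<H$. By \eqref{eq:explicit} with $Z=e^H$, for $2\leq u\leq H$ we have
\begin{align}\label{eq:split}
\langle\bs E(e^u),\bs\xi\rangle=-\Re\sum_{0<\gamma\leq M}z_\gamma e^{i\gamma u}-\Re S(u)+O\left(H^2e^{-H/2}+ue^{-u/2}\right),
\end{align}
where $S(u):=\sum_{M<\gamma\leq Z}z_\gamma e^{i\gamma u}$. For any real $v$, the inequality $2|z_\gamma z_{\gamma'}|\leq|z_\gamma|^2+|z_{\gamma'}|^2$ and \eqref{eq:rvm} yield
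\begin{align*}
\int_v^{v+1}|S(u)|^2\,du
&\ll\int_{\mathbb{R}}|S(u)|^2e^{-(u-v)^2}\,du
\ll\sum_{\gamma,\gamma'>M}|z_\gamma z_{\gamma'}|e^{-(\gamma-\gamma')^2/4}\\
&\ll\sum_{\gamma>M}|z_\gamma|^2\log\gamma\ll\frac{\log^2M}M.
\end{align*}
Since $|e^{ia}-e^{ib}|\leq|a-b|$ for real $a,b$, we deduce from \eqref{eq:split} and the Cauchy--Schwarz inequality that
\begin{align*}
\frac1H\int_2^He^{i\langle\bs E(e^u),\bs\xi\rangle}\,du
=\frac1H\int_2^H\prod_{0<\gamma\leq M}e^{-i\Re(z_\gamma e^{i\gamma u})}\,du+O\left(\frac{\log M}{\sqrt M}+\frac1H\right).
\end{align*}
By LI and the Kronecker--Weyl theorem, the curve $u\mapsto(e^{i\gamma u})_{0<\gamma\leq M}$ is equidistributed on its torus. As $H\to\infty$, the first term on the right therefore tends to $\prod_{0<\gamma\leq M}J_0(|z_\gamma|)$. Letting $M\to\infty$ afterwards, we obtain
\begin{align*}
\lim_{H\to\infty}\frac1H\int_2^He^{i\langle\bs E(e^u),\bs\xi\rangle}\,du=\prod_{\gamma>0}J_0(|z_\gamma|)=\mathbb{E}\,e^{i\langle\bs X,\bs\xi\rangle}.
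\end{align*}
This holds for every $\bs\xi$, so L\'evy's continuity theorem completes the proof. \qed

\section{Proof of Proposition \ref{prop:cov}}

Let $G:=\Re(W_j\overline{W_k})$. This function is even, and Lemma \ref{lem:w} gives $G\ll m^2$ and $G'\ll T\delta\,m^2$. Insert \eqref{eq:rvm} into $\Cov_{jk}=2\int_0^\infty G\,dN$, and integrate the remainder by parts. The boundary terms vanish, and so
\begin{align*}
\Cov_{jk}=\frac1\pi\int_0^\infty G(\tau)\log\frac\tau{2\pi}\,d\tau+O\left(T\delta\int_0^\infty m(\tau)^2\log(\tau+2)\,d\tau\right).
\end{align*}
The error term is $\ll T\delta^2L\leq\delta$ by \eqref{eq:standing}. Replacing $\log\frac\tau{2\pi}$ by $L$ changes the main term by
\begin{align*}
\ll\int_0^\infty m(\tau)^2\left|\log\frac{\delta\tau}{2\pi}\right|d\tau
=\delta\int_0^\infty\min\{1,v^{-2}\}\left|\log\frac v{2\pi}\right|dv\ll\delta.
\end{align*}
Hence, by \eqref{eq:fourier} and Plancherel's theorem,
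\begin{align*}
\Cov_{jk}=\frac L{2\pi}\int_{\mathbb{R}}G(\tau)\,d\tau+O(\delta)
=L\meas\bigl([\alpha_j,\beta_j]\cap[\alpha_k,\beta_k]\bigr)+O(\delta).
\end{align*}
The last measure is $\delta$ if $j=k$, and $0$ otherwise. \qed

\section{Proof of Theorem \ref{thm:clt}}

We normalize the covariance matrix, compare the characteristic functions, and integrate.

\subsection*{Normalization}
Let $1+\lambda_1,\ldots,1+\lambda_r$ be the eigenvalues of the real symmetric matrix $\mathcal C$. Its diagonal entries equal $1$, so Proposition \ref{prop:cov} gives
\begin{align*}
\sum_j\lambda_j=0,\qquad\sum_j\lambda_j^2=\sum_{j\neq k}c_{jk}^2\ll\frac{r^2}{L^2}\leq c^2.
\end{align*}
For $c$ small enough, we thus have $\sum_j\lambda_j^2\leq\frac14$. Every eigenvalue is then at least $\frac12$. Since $\log(1+\lambda)\geq\lambda-\lambda^2$ for $|\lambda|\leq\frac12$, we also have
\begin{align}\label{eq:det}
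\det\mathcal C\geq e^{-1/4}.
\end{align}

By Proposition \ref{prop:model}, the logarithmic limiting distribution of $\widetilde{\bs E}(x)$ is the law of $\mathcal C^{1/2}\bs Y$, where
\begin{align*}
\bs Y:=\Re\sum_{\gamma>0}\bs a_\gamma U_\gamma,
\qquad
\bs a_\gamma:=\mathcal C^{-1/2}\left(\frac{2w_j(\rho)}{\sqrt{V_j}}\right)_{1\leq j\leq r}\in\mathbb{C}^r.
\end{align*}
The covariance matrix of $\bs Y$ is the identity. From now on, all ordinates are positive. Writing $y_\gamma=y_\gamma(\bs\xi):=|\langle\bs a_\gamma,\bs\xi\rangle|^2$, we have
\begin{align}\label{eq:iso}
\varphi(\bs\xi):=\mathbb{E}\,e^{i\langle\bs Y,\bs\xi\rangle}=\prod_\gamma J_0(\sqrt{y_\gamma}),
\qquad
\sum_\gamma y_\gamma=2\|\bs\xi\|^2,
\qquad
\sum_\gamma\|\bs a_\gamma\|^2=2r.
\end{align}
The second identity says that $\langle\bs Y,\bs\xi\rangle$ has variance $\|\bs\xi\|^2$, and the third is its sum over the standard basis vectors. Finally, the bounds $w_j(\rho)\ll\delta$ and $V_j\gg\delta L$, together with the lower bound on the eigenvalues, show that
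\begin{align}\label{eq:eps}
\varepsilon:=\sup_\gamma\|\bs a_\gamma\|^2\ll\frac{r\delta}L.
\end{align}
As $r\leq L$ and $\delta$ is small, it follows that $(r+5)^2\varepsilon\leq1$.

\subsection*{Comparison}
We claim that, with $p:=(2-\varepsilon)/(4\varepsilon)$,
\begin{align}\label{eq:key}
\left|\varphi(\bs\xi)-e^{-\|\bs\xi\|^2/2}\right|\leq\frac1{32}\left(1+\varepsilon\|\bs\xi\|^2\right)^{-p}\sum_\gamma y_\gamma^2
\qquad\text{for all }\bs\xi\in\mathbb{R}^r.
\end{align}
We may assume that $s:=\|\bs\xi\|^2>0$. By \eqref{eq:iso}, we have $e^{-s/2}=\prod_\gamma e^{-y_\gamma/4}$. Exchanging the factors one at a time and applying Lemma \ref{lem:bessel}, we find that
\begin{align*}
\left|\prod_\gamma J_0(\sqrt{y_\gamma})-\prod_\gamma e^{-y_\gamma/4}\right|
\leq\sum_\gamma\frac{y_\gamma^2}{32}\prod_{\gamma'\neq\gamma}(1+y_{\gamma'})^{-1/4}.
\end{align*}
(This holds for finite products, and passes to the limit by dominated convergence.) Each $y_{\gamma'}$ lies in $[0,\varepsilon s]$, and $\sum_{\gamma'\neq\gamma}y_{\gamma'}\geq(2-\varepsilon)s$. By the concavity of the logarithm,
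\begin{align*}
\frac14\sum_{\gamma'\neq\gamma}\log(1+y_{\gamma'})
\geq\frac14\sum_{\gamma'\neq\gamma}\frac{y_{\gamma'}}{\varepsilon s}\log(1+\varepsilon s)
\geq p\log(1+\varepsilon s),
\end{align*}
which proves \eqref{eq:key}.

\subsection*{Integration}
Put $h:=r/2+2$ and $q:=2\varepsilon(p-h)=1-(r+\frac92)\varepsilon$. Since $(r+5)^2\varepsilon\leq1$, we have $q>0$, and Bernoulli's inequality gives $q^h\geq1-h(r+\frac92)\varepsilon\geq\frac12$. Under the substitution $1+\varepsilon s=e^{\varepsilon v}$, we have $s\leq ve^{\varepsilon v}$ and $ds=e^{\varepsilon v}dv$. Therefore
\begin{align*}
\int_0^\infty s^{h-1}(1+\varepsilon s)^{-p}\,ds
\leq\int_0^\infty v^{h-1}e^{-qv/2}\,dv
\leq2\int_0^\infty s^{h-1}e^{-s/2}\,ds.
\end{align*}
The function $y_\gamma^2$ is nonnegative and homogeneous of degree $4$ in $\bs\xi$. In polar coordinates with $s=\|\bs\xi\|^2$, the last display thus gives the first inequality in
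\begin{align*}
\int_{\mathbb{R}^r}y_\gamma^2\left(1+\varepsilon\|\bs\xi\|^2\right)^{-p}d\bs\xi
\leq2\int_{\mathbb{R}^r}y_\gamma^2\,e^{-\|\bs\xi\|^2/2}\,d\bs\xi
\leq6(2\pi)^{r/2}\|\bs a_\gamma\|^4.
\end{align*}
For the second, apply Minkowski's inequality to $y_\gamma=\langle\Re\bs a_\gamma,\bs\xi\rangle^2+\langle\Im\bs a_\gamma,\bs\xi\rangle^2$, and recall that a standard Gaussian has fourth moment $3$. Now $\sum_\gamma\|\bs a_\gamma\|^4\leq2r\varepsilon$ by \eqref{eq:iso}, so integrating \eqref{eq:key} yields
\begin{align*}
\int_{\mathbb{R}^r}\left|\varphi(\bs\xi)-e^{-\|\bs\xi\|^2/2}\right|d\bs\xi\leq(2\pi)^{r/2}r\varepsilon.
\end{align*}
In particular, $\varphi$ is integrable. By Fourier inversion, $\bs Y$ has a continuous density $f$, and for every $\bs x\in\mathbb{R}^r$,
\begin{align}\label{eq:local}
|f(\bs x)-g(\bs x)|\leq\frac{r\varepsilon}{(2\pi)^{r/2}},
\qquad\text{where}\quad g(\bs x):=\frac{e^{-\|\bs x\|^2/2}}{(2\pi)^{r/2}}.
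\end{align}
Integrate this over the set $\mathcal C^{-1/2}B$, whose measure is at most $e^{1/8}\meas(B)$ by \eqref{eq:det}. The integral of $f$ is $\mathbb{P}_x^{\log}(\widetilde{\bs E}(x)\in B)$, and the integral of $g$ is the main term of the theorem. Since $r\varepsilon\ll r^2\delta/L$ by \eqref{eq:eps}, the proof is complete. \qed

\section{Proof of Theorem \ref{thm:tv}}

The supremum in question is unchanged by the invertible map $\mathcal C^{-1/2}$. As $f$ and $g$ are probability densities, it equals $\int_{\mathbb{R}^r}\max\{g-f,0\}$. Let $0<\theta\leq1$. From $f\geq0$, \eqref{eq:local} and \eqref{eq:eps}, we get
\begin{align*}
\max\{g(\bs x)-f(\bs x),0\}
\ll\frac{r^2}{(2\pi)^{r/2}}\min\left\{\frac\delta L,\,e^{-\|\bs x\|^2/2}\right\}
\leq\frac{r^2}{(2\pi)^{r/2}}\left(\frac\delta L\right)^{1-\theta}e^{-\theta\|\bs x\|^2/2}.
\end{align*}
The right-hand side has integral $r^2(\delta/L)^{1-\theta}\theta^{-r/2}$. Choose $\theta=r/(2L)$. Then $\theta^{-r/2}=(2L/r)^{r/2}$, and $(L/\delta)^\theta=(eL^{1/L})^{r/2}\leq3^{r/2}$ because $L$ is large. This gives the stated bound. \qed

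\section{Open questions}

The factor $(6L/r)^{r/2}$ in Theorem \ref{thm:tv} appears because the bound \eqref{eq:local} does not decay with $\bs x$. Can it be replaced by a fixed power of $r$?

\end{document}
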